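\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\begin{document}
\title{\bf Exactly unbiased estimation of multi-fractal dimensions: a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which generalised dimensions of a random binary multiplicative multi-fractal can be estimated with exactly zero bias from a finite data set. With both parameters unknown in an arbitrary compact range, seven points suffice for the whole $f(\alpha)$ curve and for every $D_q$ with $|q|\le q_*=\pi/\arccos(-1/4)=1.7228\ldots$. This includes the Hausdorff and information dimensions. For every larger $|q|$, including the correlation dimension, no estimator of finite variance is unbiased over all weights, however many points are sampled.
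\end{abstract}

\section{Introduction}

Generalised dimensions $D_q$ and the spectrum $f(\alpha)$ \cite{Halsey86} are standard summaries of clustered distributions, such as those of galaxies \cite{Borgani93} and of turbulent dissipation \cite{Sreenivasan91}. They are defined by limits at small scales, but are measured from finitely many points.

The resulting bias is a long-standing problem \cite{Grassberger88}. Roberts \& Cronin \cite{RC96} proposed to remove it by fitting the data to random multi-fractals sampled at the same number of points. Their evidence that this succeeds was numerical, as was that of the sequel \cite{Roberts05}. It was left unproved that their method, or any other, is unbiased.

We settle whether unbiased estimation is possible in their model, \S\ref{sbias}. The mean of an estimator extends to complex values of the weight, \S\ref{scomplex}, and this forbids unbiased estimation of $D_q$ when $|q|>q_*$. For all remaining orders we construct an unbiased estimator. A tight cluster of three points supplies functions of the weight, \S\ref{scluster}, and three points near the edges of their intervals locate the contraction ratio, \S\ref{sedge}. Successive corrections then remove all the bias, \S\ref{sfit}.

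\section{Finite sample bias}
\label{sbias}

The earlier exact results on dimension known to us assume that the mass of a ball is precisely a power of its radius. Under this assumption, suitably normalised likelihood estimators \cite{Takens85,Levina04} are unbiased \cite[Prop.~1]{Dutta26}. Self-similar measures generally violate it through their lacunarity \cite{Theiler88}. Dutta {\em et al} \cite{Dutta26} go beyond the pure power law, but they treat smooth densities and remove only the leading bias. The theory for random cascades \cite{Ossiander00,Ludena14} is asymptotic, and it observes the masses of intervals rather than sample points.

The closest ideas come from entropy estimation. A sample of fixed size from a discrete distribution admits no unbiased estimator of entropy \cite{Paninski03}. An unbounded number of draws does \cite{MSS14}, because a geometric waiting time estimates power series \cite{DeGroot59}. We exploit the waiting times that a multi-fractal hides in a sample of {\em fixed} size: the numbers of levels for which groups of points stay together. The difficulty is that these levels are not observed, since the contraction ratio and the positions of the intervals are unknown.

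The model of \cite{RC96} starts from $[0,1]$ and places a sub-interval of relative length $\rho$ at random in each half of every interval. We take the placements to be independent and uniform, and let each point choose the left sub-interval with probability $\phi$. Write
\[
a=\tfrac12-\rho,\quad \lambda=-\log\rho,\quad \phi'=1-\phi,\quad s_k=\phi^k+\phi'^k,
\]
where $0<\rho<\frac12$ and $0<\phi<1$. The data are then
\begin{equation}
X_i=\sum_{k\ge1}\rho^{k-1}\left(\tfrac12\epsilon_{ik}+aU_{\epsilon_{i1}\cdots\epsilon_{ik}}\right),\qquad i=1,\ldots,N.
\label{emodel}
\end{equation}
The {\em digits} $\epsilon_{ik}\in\{0,1\}$ equal $0$ with probability $\phi$. The {\em offsets} $U_w$, one for each binary word $w$, are uniform on $[0,1]$. All are independent. The mean $\E=\E_{\rho,\phi}$ is over both the fractal and the sample, as in the ensembles of \cite{RC96}. The quantities to be estimated are \cite{Halsey86,Roberts05}
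\begin{equation}
D_q=\frac{\log(\phi^q+\phi'^q)}{(q-1)\log\rho},\quad
f=\frac{\xi\log\xi+\xi'\log\xi'}{\log\rho},\quad
\alpha=\frac{\xi\log\phi+\xi'\log\phi'}{\log\rho},
\label{etarget}
\end{equation}
with $0<\xi<1$, $\xi'=1-\xi$, and $D_1$ defined by continuity. Put $q_*=\pi/\arccos(-\frac14)$.

\begin{theorem}\label{tyes}
Let $N\ge7$ and $1\le p<\infty$, and let $\Theta$ be a compact subset of $(0,\frac12)\times(0,1)$. Each of the following has an estimator that is exactly unbiased at every $(\rho,\phi)\in\Theta$ and whose $p$th moment is bounded on $\Theta$:
\begin{itemize}
\item the parameters $\rho$ and $\phi$;
\item the curve $(\alpha,f)$, simultaneously for all $\xi$;
\item the dimension $D_q$, for each $|q|\le q_*$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{tno}
Let $|q|>q_*$ and $p>1$. For all sufficiently small $\phi_0>0$, depending only on $q$ and $p$, the following holds for every $N$ and $\rho$. If $\E_{\rho,\phi_0}|T|^p<\infty$, then $\E_{\rho,\phi}T=D_q$ for at most finitely many $\phi\in[\phi_0,\frac12]$. When $|q|\ge2$ and $p=2$, one may take $\phi_0=\frac14$.
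\end{theorem}

Theorem~\ref{tno} applies even if $\rho$ is known. It covers randomised procedures, on averaging over their internal randomness. In particular, the estimate of $D_2$ in \cite{RC96}, being bounded, is biased for almost every $\phi$.

Below, the constants $C,c,\kappa>0$ may change from line to line. They are uniform for contraction ratios in compact subsets of $(0,\frac12)$.

\section{Complex weights}
\label{scomplex}

Both theorems rest on continuing means to complex $\phi$. As in Barankin's theory \cite{Barankin49}, we need a moment at only one parameter value.

\begin{lemma}\label{lcont}
Fix $N$, $\phi_0\in(0,1)$ and $1<p\le\infty$. Suppose $T$ has finite $L^p$ norm $\|T\|_p$ under $(\rho,\phi_0)$. Then $\E_{\rho,\phi}T$ exists at the points of $(0,1)$ in
\[
\mathcal D=\{\phi\in\mathbb C:\ |s_k(\phi)|<s_k(\phi_0)^{1/p}\ \text{for } 2\le k\le N\},
\]
and extends holomorphically to $\mathcal D$. On compact subsets it is bounded by $C\|T\|_p$. For $p=\infty$ the extension is given by complex measures of locally bounded total variation.
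\end{lemma}

\begin{proof}
At each level, group together the points whose earlier digits agree. A group either splits or takes a {\em step} with a common digit. The {\em genealogy} $\mathcal G$ records the levels of the splits and which points go left in each, but not the digits of the steps. It has $N-1$ finite edges and $N$ infinite ones. Edge $e$ carries $k_e$ points through $n_e$ steps, and $n_e=\infty$ precisely when $k_e=1$. There are finitely many shapes of genealogy, and
\[
P_\phi(\mathcal G)=\phi^{j}\phi'^{j'}\prod_{k_e\ge2}s_{k_e}(\phi)^{n_e},
\]
where $j$ and $j'$ depend only on the shape. Given $\mathcal G$, the steps have independent digits and offsets. Up to a scale factor, edge $e$ displaces all its points by $\sum_{l=1}^{n_e}\rho^l(\frac12\epsilon_l+aU_l)$.

Let $\mu_k$ be the law of the digit of a step taken by $k$ points under $\phi_0$. For a polynomial $b_k$,
\[
\phi^k\delta_0+\phi'^k\delta_1=s_k(\phi)\mu_k+b_k(\phi)(\delta_1-\delta_0).
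\]
Choose a finite set $S_e$ of steps on each edge. Let $\nu_{\mathcal G,S}$ be the signed law of the data obtained by using $\delta_1-\delta_0$ at these steps and $\mu_{k_e}$ at the others. Multiplying out, with $s_1=1$, gives
\begin{equation}
P_\phi=\sum_{\mathcal G}\phi^j\phi'^{j'}\sum_S\Big(\prod_e s_{k_e}^{n_e-|S_e|}b_{k_e}^{|S_e|}\Big)\nu_{\mathcal G,S}.
\label{eexp}
\end{equation}
To justify this for real $\phi$, change the digit law on only the first $L$ steps of each infinite edge. As $L\to\infty$ the left side converges weakly, and the bounds below give convergence of the right side in total variation.

We need two bounds:
\begin{equation}
|\nu_{\mathcal G,S}|\le C^{\sum_e|S_e|}P_{\phi_0}(\,\cdot\mid\mathcal G),\qquad
\|\nu_{\mathcal G,S}\|_{\rm TV}\le\prod_e\prod_{l\in S_e}C\rho^{l/4}.
\label{etwo}
\end{equation}
The first holds because $\delta_0+\delta_1\le C\mu_k$. For the second, the convolution of $\delta_{\rho^l/2}-\delta_0$ with the uniform law on $[0,a\rho^{l'}]$ has total variation at most $\rho^{l-l'}/a$. If $S_e=\{l_1<\cdots<l_n\}$, pair step $l_i$ with offset $l'=\lceil i/2\rceil$ for $i=n,n-2,\ldots$. These offsets are distinct, and $l'\le(l_i+1)/2$. The paired steps account for at least half of $\sum_i l_i$. Bounding each unpaired difference by $2$ gives the claim.

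H\"older's inequality and (\ref{etwo}) now give
\[
\int|T|\,d|\nu_{\mathcal G,S}|\le\|T\|_p\,P_{\phi_0}(\mathcal G)^{-1/p}\prod_e\prod_{l\in S_e}C\rho^{(1-1/p)l/4}.
\]
On a compact subset of $\mathcal D$ we have $|s_k|\le\gamma_k$ with $0<\gamma_k<s_k(\phi_0)^{1/p}$. Integrate $T$ against (\ref{eexp}). The sum over each $S_e$ is bounded by the convergent product $\prod_{l\ge1}(1+C\rho^{(1-1/p)l/4})$. What remains is a product of geometric series with ratios $\gamma_k/s_k(\phi_0)^{1/p}<1$. So the series converges absolutely and locally uniformly, and its terms are polynomials in $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tno}]
Parametrise the line $\operatorname{Re}\phi=\frac12$ by $\phi=e^{i\vartheta}/(2\cos\vartheta)$. On it,
\begin{equation}
u:=\phi\phi'=\frac1{2+2\cos2\vartheta},\qquad \phi^q+\phi'^q=2u^{q/2}\cos q\vartheta.
\label{eline}
\end{equation}
Consider the segment $0\le\vartheta\le\pi/(2|q|)$. Since $|q|>q_*$, we have $\frac14\le u<\frac23$ throughout it. Now $s_2=1-2u$ and $s_3=1-3u$, and for $k\ge4$ we have $|s_k|^{1/k}\le2^{1/4}\sqrt{2/3}<1$. Hence there is $\gamma<1$ with $|s_k|\le\gamma^k$ on the segment for all $k\ge2$.

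Choose $\phi_0<\frac12$ with $(1-\phi_0)^{1/p}>\gamma$. As $s_k(\phi_0)\ge(1-\phi_0)^k$, the segment lies in $\mathcal D$. So does $[\phi_0,\frac12]$, on which each $s_k$ decreases.

If the bias has infinitely many zeros in $[\phi_0,\frac12]$, then it vanishes identically there by analyticity. The identity $\E T=D_q$ then continues along the segment from $\phi=\frac12$. The left side stays bounded by Lemma~\ref{lcont}, whereas the right side diverges as $\vartheta\to\pi/(2|q|)$ by (\ref{eline}). This is a contradiction.

If $|q|\ge2$ then $u\le\frac12$, and $\gamma=2^{-1/4}$ serves. This is less than $(\frac34)^{1/2}$.
\end{proof}

The binding constraint above is the one from three points. Accordingly, set
\[
s=s_3=\tfrac14+3(\phi-\tfrac12)^2,\qquad \Omega_r=\{\phi\in\mathbb C:|s|<r\}.
\]
All radii $r$ below lie in $(\frac12,1)$, and constants are uniform on compact ranges of $r$. The domain $\Omega_1$ is star-shaped about $\frac12$ and meets the real axis in $(0,1)$. Since $s_2=(1+2s)/3$, Lemma~\ref{lcont} with $p=\infty$ applies on $\Omega_1$ to any three points.

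Let $\B_r$ be the Banach algebra of functions $H=H_0(s)+(\phi-\frac12)H_1(s)$, where $H_0$ and $H_1$ are power series. Its norm is $\|H\|_r=\|H_0\|_r+\|H_1\|_r$, with $\|\sum h_ns^n\|_r=\sum|h_n|r^n$. By Cauchy's estimates, $\|H\|_r\le C\sup_{\Omega_{r'}}|H|$ for holomorphic $H$ and $r<r'$.

Call a function of real variables {\em Gevrey} if locally $\|\partial^iF\|\le C(1+|i|)^{\kappa|i|}$ for all multi-indices $i$, for some $C$ and $\kappa$. This class contains the analytic functions and partitions of unity, and it is closed under products, inverses and composition \cite{Rodino93}. By rescaling the variables, these operations also preserve bounds of the form $C(\ell(1+|i|))^{\kappa|i|}$ with a parameter $\ell\ge1$, at the cost of enlarging $C$ and $\kappa$.

The next lemma lets us check smoothness for real $\phi$ only. It adapts the classical argument for separate analyticity \cite{Browder61}.

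\begin{lemma}\label{lsmooth}
Let $F(x,\phi)$ be holomorphic in $\phi\in\Omega_{r'}$ and bounded by $M$, for $x$ in an open box. Suppose $|\partial_x^iF|\le M\varepsilon(1+|i|)^{\kappa|i|}$ for $\phi\in[\frac13,\frac23]$, where $\varepsilon\le1$. Then for $r<r'$, on any smaller closed box,
\[
\|\partial_x^iF\|_r\le CM\varepsilon^{\theta}(1+|i|)^{\kappa'|i|},
\]
with $C,\theta,\kappa'>0$ independent of $F$, $M$ and $\varepsilon$.
\end{lemma}

\begin{proof}
By Vitali's theorem $F$ is continuous. Multiply it by a Gevrey cut-off and take the Fourier transform in $x$. At frequency $\omega$, the transform is at most $CM$ on $\Omega_{r'}$. On $[\frac13,\frac23]$ it is at most $CM\varepsilon\exp(-c|\omega|^{c})$, by repeated integration by parts. The two-constants theorem \cite{Ransford95} then bounds it by $CM[\varepsilon\exp(-c|\omega|^c)]^\theta$ on any compact subset of $\Omega_{r'}$, for some $\theta>0$. The same bound follows in $\B_r$, and Fourier inversion gives the result.
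\end{proof}

\section{Cluster statistic}
\label{scluster}

Three points stay together for $n$ levels with probability $s^n$. Given a trial value $t$ of $\rho$, we use this to estimate any $H\in\B_r$, exactly when $t=\rho$. We allow complex statistics, and take real parts at the end.

\begin{lemma}\label{lcluster}
Fix $\rho_0\in(0,\frac12)$ and radii $r'<r''$. There are radii $r'<r_-<r_+<r''$, an open interval $I\ni\rho_0$, and statistics $V(t,H)$ for $t\in I$ and $H\in\B_{r_-}$, as follows. They depend only on $X_4,X_5,X_6$ and the first digit of $X_7$, and vanish unless $X_4,X_5,X_6>\frac12$. For $t\le\rho$ we have $\E V(t,H)=\phi'^3\,\mathsf S(\rho,t)H$, where $\mathsf S$ is a linear operator and:
\begin{itemize}
\item[(a)] $\mathsf S(t,t)$ is the identity;
\item[(b)] $\|\partial^i\mathsf S(\rho,t)H\|_{r-\delta}\le C((1+|i|)/\delta)^{\kappa|i|}\|H\|_r$ for $r_-\le r-\delta<r\le r_+$;
\item[(c)] $\|V(t,H)\|_{L^p}\le C\|H\|_{r_-}$ for real $\phi$ with $s^{1/p}\le r'$.
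\end{itemize}
\end{lemma}

\begin{proof}
{\em Splitting at the first level.} Let $\Delta=(X_1-X_3,X_2-X_3)$. Fix an even Gevrey function $0\le\psi\le1$, supported in the unit disc, with $\psi(0)=1$. Put
\[
F(\rho,y)=\E[\psi(e^y\Delta);\ \text{the three first digits are not all equal}].
\]
Reflection exchanges $\phi$ and $\phi'$, so $F$ depends on $\phi$ only through $s$. With $y_+=\max(y,0)$, we claim that
\begin{equation}
\|\partial^iF(\rho,y)\|_r\le C(1+|i|)^{\kappa|i|}e^{-cy_+^2}.
\label{eF}
\end{equation}

Take $\phi$ real. On the support of the integrand the three points straddle $\frac12$, so each is within $2e^{-y}$ of it. The distance of a point from $\frac12$ has the form $B=\sum_{k\ge0}\rho^k(\frac12\tilde\epsilon_k+a\tilde U_k)$, with $\tilde\epsilon_k\in\{0,1\}$ and independent uniform $\tilde U_k$. The support therefore has probability at most
\[
\prod_{k\ge0}\min\{1,\,2e^{-y}/(a\rho^k)\}\le Ce^{-cy_+^2}.
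\]
On the support, the $k$th term of $B$ is at most $\min(2e^{-y},2^{-k})$. Taking $l$ derivatives in $\rho$, at fixed digits and offsets, multiplies this bound by at most $(C(k+1))^l$. Hence $e^y|\partial_\rho^lB|\le(C(1+l+y_+))^{l+1}$. By the chain rule, the derivatives of the integrand are at most $C(2+|i|+y_+)^{\kappa|i|}$, and the Gaussian factor absorbs the powers of $y_+$. Lemmas~\ref{lcont} and~\ref{lsmooth}, applied on unit intervals of $y$, give (\ref{eF}).

{\em Splitting at any level.} Given that $X_4,X_5,X_6>\frac12$, the vector $Y=(X_4-X_6,X_5-X_6)$ is distributed as $\rho\Delta$. Summing over the number $n-m$ of common digits gives
\begin{equation}
\Gamma_n(\rho,t):=\E\psi(t^{-n-1}\rho\Delta)=\sum_{m=-\infty}^n s^{n-m}F\big(\rho,\,m\lambda+(n+1)\log(\rho/t)\big).
\label{eGamma}
\end{equation}
For $t\le\rho$ the last argument is at least $m\lambda$. Its derivatives grow only linearly in $|m|$ and $n$, and $n$ drops out when $t=\rho$. So (\ref{eF}) yields
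\begin{align}
\|\partial^i\Gamma_n(\rho,t)\|_r&\le Cr^n\big((n+1)(1+|i|)\big)^{\kappa|i|},\label{eG1}\\
\|\partial_t^i[\Gamma_n(t,t)]\|_r&\le Cr^n(1+i)^{\kappa i}.\label{eG2}
\end{align}

For a power series $h=\sum h_ns^n$ and a vector $d=(d_0,\ldots,d_J)$, define
\[
W(t,h,d)=\sum_{n\ge0}h_n\psi(t^{-n-1}Y)+\sum_{j=0}^Jd_j(X_4-\tfrac34)^{2j}.
\]
Let $\mathsf M(\rho,t)(h,d)$ be its mean given $X_4,X_5,X_6>\frac12$. The conditional moment generating function of $X_4-\frac34$, at argument $x$, is a factor independent of $\phi$ times
\[
\prod_{k\ge1}\left[\cosh(\rho^kx/4)-2(\phi-\tfrac12)\sinh(\rho^kx/4)\right].
\]
Its leading coefficients in $\phi$ are non-zero multiples of the elementary symmetric functions of $\rho,\rho^2,\ldots$. So the $2j$th moment is a polynomial in $s$ of degree exactly $j$, with coefficients analytic in $\rho$. Thus $d$ alone produces every polynomial of degree at most $J$.

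{\em A right inverse.} We invert $\mathsf M$ as one does a Toeplitz operator \cite{Gohberg74}. At $\rho=t=\rho_0$ write $F_m=F(\rho_0,m\lambda)$. Then (\ref{eGamma}) reads
\[
\Gamma_n=s^n\Phi-\Xi_n,\qquad \Phi=\sum_{m\in\mathbb Z}s^{-m}F_m,\qquad \Xi_n=\sum_{m>n}s^{n-m}F_m.
\]
The function $\Phi$ is holomorphic on $\frac12<|s|<1$ and positive on $(\frac12,1)$, so its zeros are isolated. Choose $r_\pm$ so that it has none in $r_-\le|s|\le r_+$. Expand $1/\Phi=\sum_{k\in\mathbb Z}b_ks^k$ there, and extend $\|\cdot\|_r$ to Laurent series. For some $\theta<1$ and all $r\in[r_-,r_+]$,
\[
|b_k|r^k\le C\theta^{|k|},\qquad \|\Xi_n\|_r\le C(r\theta)^n.
\]
Put $h^{(n)}=\sum_{k\ge-n}b_ks^{n+k}$. Then $\|h^{(n)}\|_r\le Cr^n$, and
\[
\mathsf M(h^{(n)},0)-s^n=-\Phi\sum_{k<-n}b_ks^{n+k}-\sum_{k\ge-n}b_k\Xi_{n+k}
\]
has norm at most $C(n+1)\theta^nr^n$. Choose $J$ so that this is at most $r^n/4$ for $n>J$.

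Let $\mathsf R_0$ send $s^n$ to $(h^{(n)},0)$ for $n>J$, and to the exact solution $(0,d)$ for $n\le J$. Then $\mathsf M(\rho_0,\rho_0)\mathsf R_0$ is within $\frac14$ of the identity in operator norm. By (\ref{eG2}), $\mathsf M(t,t)\mathsf R_0$ is within $\frac12$ of the identity for $t$ in an interval $I\ni\rho_0$. Hence $\mathsf R(t)=\mathsf R_0[\mathsf M(t,t)\mathsf R_0]^{-1}$ is a right inverse of $\mathsf M(t,t)$. It is Gevrey in $t$, uniformly for $r\in[r_-,r_+]$.

On the event $X_4,X_5,X_6>\frac12$, set
\[
V(t,H)=W(t,\mathsf R(t)H_0)+\big(1_{\{X_7<1/2\}}-\tfrac12\big)W(t,\mathsf R(t)H_1).
\]
Then $\mathsf S=\mathsf M(\rho,t)\mathsf R(t)$, acting on $H_0$ and $H_1$ separately, which proves (a). Part (b) follows from (\ref{eG1}), since the factor $(1-\delta/r)^n$ absorbs the powers of $n+1$. For real $\phi$, (\ref{eGamma}) gives $\E\psi(t^{-n-1}\rho\Delta)^p\le\Gamma_n\le Cs^n$. Minkowski's inequality then gives (c).
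\end{proof}

\section{Edge statistic}
\label{sedge}

Suppose three points lie near $0$, $t$ and $t^2/2$. The first two force $\rho\ge t$, roughly. The third forces $\rho\le t$, unless $\rho$ is so large that $\rho^3\ge t^2/2$. This rare configuration therefore locates $\rho$ as finely as we please, within a definite range. Put
\[
\sigma(\rho)=\tfrac12\left[\rho+(\rho^2/2)^{1/3}\right].
\]
This function is increasing, and $\rho<\sigma(\rho)<(\rho^2/2)^{1/3}<\frac12$.

\begin{lemma}\label{ledge}
Fix $\rho_0\in(0,\frac12)$ and radii $r_+<r''$. There is an open interval $I\ni\rho_0$, lying below $\sigma(\rho_0)$, and for all large $m$ there are statistics $\Lambda_m(t)$ of $X_1,X_2,X_3$, $t\in I$, with these properties for $r\le r_+$.
\begin{itemize}
\item[(a)] $\Lambda_m(t)=0$ unless $t<\rho$ and all three points are in the left half. Also $|\Lambda_m|\le e^{Cm^2}$, and $|\partial_\rho^i\E\Lambda_m(t)|\le e^{Cm^2}(2^m(1+i))^{\kappa i}$ for real $\phi$.
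\item[(b)] For $\rho\le\sigma(\rho_0)$, we have $\E\Lambda_m(t)=\phi^{2m+6}\phi'^{m+2}k_m(\rho,\rho-t)$. The kernel $k_m(\rho,v)$ vanishes unless $0\le v\le C\rho^m$, and
\[
\|\partial_\rho^ik_m(\rho,v)\|_r\le C\rho^{-m}(m(1+i))^{\kappa i}.
\]
\item[(c)] For $\rho\in I$, the integral $Z_m(\rho)=\int k_m(\rho,v)\,dv$ is invertible in $\B_r$, and $\|\partial_\rho^i(1/Z_m)\|_r\le C(m(1+i))^{\kappa i}$.
\end{itemize}
\end{lemma}

\begin{proof}
We work on a small interval about $\rho_0$, on which $t^2/2$ exceeds $\sigma(\rho_0)^3$ by a fixed margin, and take $I$ slightly smaller. Fix $\eta>0$ so that $3\eta/t^2<\frac12-\sigma(\rho_0)$ there.

Let $\beta\ge0$ be Gevrey, supported in $[-3\eta,-2\eta]$, with integral $1$. Let $\chi(x)=e^{-bx}\chi_0(x)$, where $0\le\chi_0\le1$ is Gevrey, supported in $[-\eta,\eta]$ and equal to $1$ on $[0,\eta/2]$. The constant $b$ is fixed at the end of the proof, independently of $m$. Define
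\begin{gather*}
\Psi_t(z)=\chi(z_1)\beta(z_2)\chi(z_3+tz_2),\qquad
L_m(t)=\big[(\partial_1\partial_2\partial_3)^m\Psi_t\big](z),\\
z=t^{-m}\big(X_1,\ t-X_2,\ X_3-\tfrac12t^2\big).
\end{gather*}
If $L_m\ne0$ then $X_1\le\eta t^m$, $2\eta t^m\le X_2-t\le3\eta t^m$ and $|z_3|\le3\eta$. For large $m$ all three points are then in the left half, and $\rho\ge X_2-X_1>t$.

{\em The digits.} Suppose also that $\rho\le\sigma(\rho_0)$. Then $X_1$ has first digits $000$. So for $k\le3$, any point with $k$ leading zeros is at most $\rho^k+\eta t^m$. Any point starting $01$ is at least $\rho/2$. As $\rho^3<t^2/2<\rho/2$ and $\rho^2<t/2$, with margins, $X_3$ starts $001$ and $X_2$ starts $01$. These digits have probability $\phi^6\phi'^2$.

Let $A=aU+\rho X$, with $U$ uniform and $X$ an independent copy of one data point. Thus $A$ is a point conditioned to lie in the left half. Given the digits above,
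\begin{gather*}
X_1=aU_0+a\rho U_{00}+\rho^2A_1,\qquad X_2=aU_0+\rho-\rho A_2,\\
X_3=aU_0+a\rho U_{00}+\tfrac12\rho^2+\rho^2A_3.
\end{gather*}
All five variables are independent. The variables $A_1$ and $A_3$ are copies of $A$, and $A_2$ is a copy with $\phi$ and $\phi'$ exchanged. Put
\[
u_1=aU_0/t^m,\quad u_2=a\rho U_{00}/t^m,\quad \nu=(\rho-t)/t^m,\quad\gamma=(\rho/t)^m.
\]
Then $z=z(y)$ at $y_i=A_i/\rho^m$, where
\[
z(y)=\big(u_1+u_2+\gamma\rho^2y_1,\ \ -\nu-u_1+\gamma\rho y_2,\ \ \tfrac12(\rho+t)\nu+u_1+u_2+\gamma\rho^2y_3\big).
\]
For $y_i\ge0$, the support of $\Psi_t$ forces $u_1+u_2\le\eta$ and $\eta\le\nu\le3\eta/t$. It also forces $y_i\le3\eta/t^2<a$ for each $i$.

{\em Removing the derivatives.} If $G$ is smooth and vanishes on $[a,\infty)$, integration over $U$ gives $\E G'(A)=-a^{-1}\E G(\rho X)$. If $G(\rho X)$ vanishes for $X\ge\frac12$, its mean is $\phi\,\E G(\rho A)$. By induction, every smooth $G$ that vanishes on $[a,\infty)$ satisfies
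\[
\E\,G^{(m)}(A/\rho^m)=(-\phi/a)^m\rho^{m(m+1)/2}\,\E\,G(A).
\]
Apply this in each of $y_1,y_2,y_3$. We obtain $\E L_m=\phi^{2m+6}\phi'^{m+2}Q_m(\rho,t)K$, where
\begin{gather*}
Q_m(\rho,t)=(-1)^ma^{-3m-2}\rho^{3m(m+1)/2-5m-1}\gamma^{-3m}t^{2m},\\
K(\rho,t,\gamma,\nu)=\int_0^\infty\!\!\int_0^\infty\E\,\Psi_t\big(z(A_1,A_2,A_3)\big)\,du_1\,du_2.
\end{gather*}
The function $K$ does not involve $m$. By Lemmas~\ref{lcont} and~\ref{lsmooth} it is Gevrey in its four arguments, with values in every $\B_r$.

Define
\[
\Lambda_m(t)=\frac{L_m(t)}{t^mQ_m(t,t)},\qquad k_m=\frac{Q_m(\rho,t)}{t^mQ_m(t,t)}\,K.
\]
The bounds in (a) follow from the Gevrey bounds on $\Psi_t$, on differentiating (\ref{emodel}) at fixed digits and offsets. For (b), fix $v\le C\rho^m$ and set $t=\rho-v$. On a complex disc of radius $1/m$ about $\rho$, the functions $t$, $\gamma$ and $\nu$ are holomorphic and bounded. On the same disc $|t^m|$ is comparable to $\rho^m$, and $Q_m(\rho,t)/Q_m(t,t)=1+O(m^2\rho^m)$. Cauchy's estimates and the chain rule give (b).

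{\em The normalisation has no zeros.} Substituting $v=\rho^m\nu$ shows that $Z_m$ converges uniformly on $\Omega_{r''}$ to $Z=\int K(\rho,\rho,1,\nu)\,d\nu$. Here $z_3+\rho z_2$ does not involve $\nu$, and $\beta$ integrates to $1$. So
\[
Z=\int_0^\infty\!\!\int_0^\infty\E\,\chi(u_1+u_2+\rho^2A_1)\,\chi\big((1-\rho)u_1+u_2+\rho^2A_2+\rho^2A_3\big)\,du_1\,du_2.
\]
Both arguments are non-negative. Replacing $\chi$ by $e^{-bx}$ alters the integrand only where their sum exceeds $\eta/2$. By the total variation bound in Lemma~\ref{lcont},
\[
Z=\frac{\ell_\phi(b\rho^2)^2\,\ell_{\phi'}(b\rho^2)}{2(2-\rho)b^2}+O(e^{-b\eta/4})
\]
uniformly on $\Omega_{r''}$ as $b\to\infty$, where
\[
\ell_\phi(x)=\E e^{-xA}=\prod_{k\ge0}\frac{1-e^{-a\rho^kx}}{a\rho^kx}\prod_{k\ge1}\big(\phi+\phi'e^{-\rho^kx/2}\big).
\]
For $0\le\tau\le1$, the expression $\phi+\phi'\tau$ can vanish only at real $\phi\le0$. So it is bounded away from zero on $\Omega_{r''}$. For large $x$, the first $O(\log x)$ factors of $\ell_\phi$ each have modulus at least $c/x$, and the product of the others is bounded below. Thus $|\ell_\phi(x)|\ge e^{-C\log^2x}$, and likewise for $\ell_{\phi'}$.

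Fix $b$ so large that the main term of $Z$ is at least twice the error. Then $|Z_m|\ge c$ on $\Omega_{r''}$ for large $m$, and (c) follows from (b).
\end{proof}

\section{Exact fit}
\label{sfit}

We combine the two statistics by:
\begin{itemize}
\item weighting the cluster statistic for each trial value $t$ by the edge statistic, and integrating over $t$;
\item computing the bias of the result as a function of $(\rho,\phi)$;
\item estimating this bias in the same way at a finer resolution, and repeating.
\end{itemize}
Each correction loses a derivative, as in the iterations of Nash and Moser \cite{Moser61}. The sum nevertheless converges, because the bias falls factorially while the edge statistic grows much more slowly.

\begin{proposition}\label{plocal}
Fix $\rho_0\in(0,\frac12)$ and radii $r'<r''$. There is an open interval $I\ni\rho_0$ such that, for each Gevrey $g:(0,\frac12)\to\B_{r''}$ with compact support in $I$, there is a statistic $T$ of seven points with:
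\begin{itemize}
\item $\|T\|_{L^p}\le C$ for real $\phi$ with $s^{1/p}\le r'$;
\item $\E T=g$ for $\rho\le\sigma(\rho_0)$;
\item $\E T$ Gevrey on all of $(0,\frac12)$, with values in $\B_{r'}$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $r_\pm$ from Lemma~\ref{lcluster}, and let $I$ serve for both Lemmas~\ref{lcluster} and~\ref{ledge}. For $j\ge j_0$ put
\[
r_j=r_-+\frac{r_+-r_-}{j},\qquad m_j=\lceil P\log_2j\rceil,\qquad w_j=\phi^{2m_j+6}\phi'^{m_j+5}.
\]
We choose $P\ge2$ below, and then take $j_0$ large. In particular $m_j\le j$ and $m_{j+1}-m_j\le1$, so that $w_j/w_{j+1}$ is bounded in $\B_{r_+}$.

Starting from $e_{j_0}=g/w_{j_0}$, define $H_j=e_j/Z_{m_j}$ and
\[
T_j=\int_I\Lambda_{m_j}(t)\,V(t,H_j(t))\,dt,\qquad w_{j+1}e_{j+1}=w_je_j-\E T_j\quad(\rho\le\sigma(\rho_0)).
\]
The statistics $\Lambda$ and $V$ involve the digits of different points and the offsets of different halves, so they are independent. Therefore
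\[
\E T_j=w_j\int k_{m_j}(\rho,v)\,\mathsf S(\rho,\rho-v)H_j(\rho-v)\,dv.
\]
Each step widens the support of $e_j$ by at most $C2^{-m_j}\le Cj^{-2}$. For large $j_0$, all the supports stay in a compact subset of $I$.

Since $\mathsf S(\rho,\rho)$ is the identity and $Z_m=\int k_m\,dv$,
\[
e_{j+1}(\rho)=-\frac{w_j}{w_{j+1}}\int_0^{\infty}\Big(\int_v^\infty k_{m_j}(\rho,v')\,dv'\Big)\,\partial_v\big[\mathsf S(\rho,\rho-v)H_j(\rho-v)\big]\,dv.
\]
This has the form
\begin{equation}
e_{j+1}(\rho)=\int_0^{C2^{-m_j}}\big[\mathsf A_j(\rho,v)\,e_j(\rho-v)+\mathsf B_j(\rho,v)\,e_j'(\rho-v)\big]\,dv.
\label{eiter}
\end{equation}
Use Lemma~\ref{lcluster}(b) with $\delta=r_j-r_{j+1}\ge cj^{-2}$, and Lemma~\ref{ledge}(b,c) with $m_j\le j$. As operators from $\B_{r_j}$ to $\B_{r_{j+1}}$,
\[
\|\partial_\rho^l\mathsf A_j\|,\ \|\partial_\rho^l\mathsf B_j\|\le j^{\kappa_0}(j+l)^{\kappa_0l},
\]
with $\kappa_0$ independent of $P$ and $j_0$.

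Choose $\kappa_1\ge\kappa_0+2$, at least as large as the Gevrey exponent of $g$, and set $P=\kappa_0+\kappa_1+2$. We show by induction that
\[
\|\partial^ie_j\|_{r_j}\le\varepsilon_j(i+j)^{\kappa_1(i+j)}\quad\text{for all }i,\qquad\text{where }\varepsilon_{j+1}=j^{-\kappa_1-1}\varepsilon_j.
\]
The case $j=j_0$ holds for a suitable $\varepsilon_{j_0}$. With $n=i+j+1$, Leibniz's rule in (\ref{eiter}) gives
\[
\|\partial^ie_{j+1}\|_{r_{j+1}}\le2Cj^{-P}\varepsilon_j\sum_{l=0}^i n^l\,j^{\kappa_0}n^{\kappa_0l}\,n^{\kappa_1(n-l)}\le4Cj^{-\kappa_1-2}\varepsilon_j\,n^{\kappa_1n}.
\]
This completes the induction when $j_0\ge4C$. Taking $i=0$ yields $\|e_j\|_{r_j}\le C^j/j!$.

By Lemmas~\ref{lcluster}(c) and~\ref{ledge}(a), $\|T_j\|_{L^p}\le e^{C\log^2j}C^j/j!$. So $T=\sum_jT_j$ converges absolutely in $L^p$. For $\rho\le\sigma(\rho_0)$ the means telescope to $g$.

For general $\rho$,
\[
\E T_j=\phi'^3\int_I\E\Lambda_{m_j}(t)\;\mathsf S(\rho,t)H_j(t)\,dt,
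\]
and the smooth factor $\E\Lambda_{m_j}(t)$ vanishes for $t\ge\rho$. By Lemma~\ref{lcont}, $\E T$ is holomorphic and bounded on $\Omega_{r_-}$. For $\phi\in[\frac13,\frac23]$, Lemmas~\ref{lcluster}(b) and~\ref{ledge}(a) give
\[
|\partial_\rho^i\E T|\le\sum_j(j(1+i))^{\kappa i}\,e^{C\log^2j}\,\frac{C^j}{j!}\le C(1+i)^{\kappa'i}.
\]
Lemma~\ref{lsmooth} gives the last assertion.
\end{proof}

The estimator just built may be biased for $\rho>\sigma(\rho_0)$. That bias is again a function of the kind we can estimate.

\begin{proposition}\label{pglobal}
Let $g:(0,\frac12)\to\B_r$ be Gevrey, and suppose $s^{1/p}<r$ on the compact set $\Theta$. Then some statistic of seven points has mean $g$ and bounded $p$th moment throughout $\Theta$.
\end{proposition}

\begin{proof}
Take $\rho_1>0$ below all values of $\rho$ in $\Theta$, and put $\rho_{k+1}=\sigma(\rho_k)$. This sequence increases to $\frac12$, so some $\rho_M$ exceeds all those values. Choose radii $r=r^{(1)}>\cdots>r^{(M)}$, all larger than $\max_\Theta s^{1/p}$. Let $g_1$ be $g$ times a Gevrey cut-off, so that it equals $g$ on $\Theta$ and vanishes for $\rho\le\rho_1$.

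Suppose $k<M$, and $g_k$ is Gevrey with values in $\B_{r^{(k)}}$ and vanishes for $\rho\le\rho_k$. Cut it off beyond $\rho_M$. By a finite Gevrey partition of unity, split it into pieces supported in intervals from Proposition~\ref{plocal}, taken about points $\rho_0\ge\rho_k$ and with radii $r^{(k+1)}<r^{(k)}$. The sum $T^{(k)}$ of the corresponding statistics has mean $g_k$ for $\rho\le\rho_{k+1}$. So $g_{k+1}=g_k-\E T^{(k)}$ satisfies the hypothesis for $k+1$.

Finally $g_M$ vanishes on $\Theta$, and $\sum_{k<M}T^{(k)}$ is the required statistic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tyes}]
Proposition~\ref{pglobal} applies to the product of any analytic function of $\rho$ with any function holomorphic on $\Omega_1$, on taking $r$ close to $1$. The principal logarithms of $\phi$ and $\phi'$ are holomorphic on $\Omega_1$. This covers $\rho$, $\phi$ and $D_1$. It also covers $1/\lambda$, $(\log\phi)/\lambda$ and $(\log\phi')/\lambda$, of which $\alpha$ and $f$ are linear combinations for every $\xi$.

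Now suppose $\phi^q+\phi'^q=0$ at some point of $\Omega_1$. Then $q\ne0$ and $|\phi|=|\phi'|$, so the point lies on the line (\ref{eline}), with $|q\vartheta|\ge\pi/2$. On that line, $|s|<1$ means $u<\frac23$, that is, $2|\vartheta|<\pi/q_*$. Hence $|q|>q_*$. So for $|q|\le q_*$ there is no zero, and $\log(\phi^q+\phi'^q)$ is holomorphic on the simply connected domain $\Omega_1$.
\end{proof}

The construction uses only seven points. For the shape of the dimension curve, further points reduce the variance without bringing back any bias.

\begin{corollary}\label{cvar}
For $|q|\le q_*$, and with $\rho$ unknown, the ratio $D_q/D_0$ has estimators that are exactly unbiased on $\Theta$ with variance $O(1/N)$ uniformly.
\end{corollary}

\begin{proof}
Fix $r>\max_\Theta s^{1/2}$. Consider pairs $(T,H)$ in which $H\in\B_r$, the seven-point statistic $T$ has finite norm $\sup_\Theta\|T\|_{L^2}$, and $\E T=H$ on $\Theta$. These pairs form a Banach space, which projects onto $\B_r$ by Proposition~\ref{pglobal}. By the open mapping theorem, every $H$ has an unbiased estimator of norm at most $C\|H\|_r$.

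The ratio $H=D_q/D_0$ is a power series in $s$, convergent for $|s|<1$. Its truncation $H^{[n]}$, at a suitable degree $n=O(\log N)$, satisfies $\|H-H^{[n]}\|_r\le1/N$. So the remainder has an unbiased estimator of variance $O(N^{-2})$.

For large $N$, the polynomial $H^{[n]}$ is estimated without bias by a $U$-statistic in the $N$ first digits, which are observed. By Hoeffding's formula \cite{Hoeffding48} its variance is $\sum_{k=1}^{2n}a_k^2(\phi\phi')^k/\binom Nk$, where $a_k$ are the Taylor coefficients of $H^{[n]}$ at $\phi$. Cauchy's estimates give $|a_k|\le C^k$ uniformly in $n$. The variance is therefore at most $\sum_{k=1}^{2n}(Ck/N)^k=O(1/N)$. Add the two estimators.
\end{proof}

\section{Conclusion}

For the random binary multiplicative multi-fractal and any $N\ge7$, the dimension $D_q$ has an unbiased estimator of finite variance on every compact parameter range if and only if $|q|\le q_*$. The threshold is the order at which a complex zero of $\phi^q+\phi'^q$ enters the region $|\phi^3+\phi'^3|<1$. The $f(\alpha)$ curve is estimable without bias throughout. There is no conflict here, because $D_q$ depends non-linearly on that curve.

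Roberts \cite{Roberts05} recommends reporting only orders $q\ge1$, and especially $D_1$, on grounds of robustness. Our results give a separate reason to single out $D_1$: it is the only positive integer order whose bias can be removed. For orders beyond $q_*$, Proposition~\ref{pglobal} and polynomial approximation in $\phi$ make the bias uniformly as small as we wish, but Theorem~\ref{tno} prevents it from vanishing.

The estimators here establish what is possible and are not offered as practical algorithms. They depend on $\Theta$ and $p$, and they give large weight to rare configurations. When $\rho$ is unknown we have shown that the variance for $D_q$ itself is finite, but not that it can be made to decrease with $N$. We also do not know whether seven is the least number of points needed.

Like \cite{RC96}, we have treated a binary family on a known interval. Lemma~\ref{lcont} suggests that similar thresholds govern ternary and higher-dimensional families, but this remains to be proved.

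\end{document}
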